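# Optimal Iteration Scaling of Probabilistic Computing on Cubic and Biclique Spin-Glass Topologies

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Hasselgren et al. indicate that a parallel probabilistic computer solves spin-glasses to a fixed quality in a number of iterations that saturates with system size. We determine the worst-case scaling law for both topologies they studied, up to constant factors in the exponent.

On a cubic lattice of $N$ sites in dimension $d\ge3$, with bounded couplings and fields, reaching residual energy $1/b$ per site takes $\exp\Theta(\min\{N,b^d\})$ iterations. A linear annealing schedule attains this bound. No temperature protocol does better, even with reheating, feedback and knowledge of the instance. For continuously distributed random couplings we lower the upper bound to $\exp O(b^{d-1/2})$, which proves the reported size-independence for Edwards–Anderson lattices at every quality. On bicliques with $n$ sites per layer, reaching residual energy $1/b$ per coupling takes $\exp\Theta(\min\{n,b^2\})$ iterations, and a four-step thermal cycle is optimal. All bounds are unconditional.

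**Keywords:** probabilistic computing, spin-glass, simulated annealing, QUBO

## 1 Introduction

### 1.1 Problem formulation and related work

#### 1.1.1 Spin-glasses and approximate optimization

Quadratic unconstrained binary optimization (QUBO) asks for the minimum $E_0$ of

$$H(\sigma)=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\sum_i h_i\sigma_i,\qquad \sigma_i=\pm1 .$$

We consider two classes of instances.

* **Cubic lattices.** The sites form the torus $(\mathbb Z/L\mathbb Z)^d$, with $L$ even and $N=L^d$. Couplings join nearest neighbors, and $|J_{ij}|,|h_i|\le1$. A state has *accuracy* $b$ if $H-E_0\le N/b$. This is the inverse residual energy per site used in [1, 2].
* **Bicliques.** There are two layers of $n$ sites, with $n$ even, and no fields. The energy is $H=-x^{\mathsf T}Jy$, with $\sum_{ij}J_{ij}^2\le n^2$. A state has accuracy $b$ if $H-E_0\le n^2/b$.

Hasselgren et al. [1] simulated a probabilistic computer (PC) on random instances of both types and saw the iteration count level off with size. They noted that their data could hide a slow growth, and they expected better schedules or parallel tempering to reduce the count.

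Purpose-built approximation algorithms are known for both classes. Cutting a lattice into blocks, as in [3], and solving each by transfer matrix takes time $N\exp O(b^{d-1})$. See [4] for a recent heuristic of this kind. Dense problems have sampling schemes whose dependence on accuracy is $\exp O(b^2)$ [5, 6]. Our question is what the annealing hardware itself achieves.

#### 1.1.2 Ising machines and annealing

Hajek's convergence theorem [7] concerns a fixed instance at infinite time. Huse and Fisher [8] argued heuristically that residual energies in disordered systems decay as an inverse power of the logarithm of time. Holley [9] used the decrease of free energy to show that translation-invariant limits of Glauber dynamics are Gibbs states. Liu et al. [10] turned the same principle into finite-time guarantees for slowly mixing chains, and our lattice upper bound builds on it.

Lower bounds for annealing go back to Sasaki and Hajek [11]. The closest earlier result is by Chen, Mikulincer, Reichman and Wein [12]. They prove bounds $\exp(n^{\Omega(1)})$ against adaptive schedules for independent sets in specially built graphs of growing degree.

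For the random Sherrington–Kirkpatrick model, message passing is near-optimal [13, 14], and annealing samples correctly above the critical temperature [15]. We know of no earlier matching bounds for annealing on the two classes above.

### 1.2 Probabilistic computing architecture

Each site is a probabilistic bit (P-bit). When updated at inverse temperature $\beta\in[0,\infty]$, it takes the value $+1$ with probability

$$\frac1{1+e^{-2\beta I_i}},\qquad I_i=\sum_jJ_{ij}\sigma_j+h_i .$$

Ties at $\beta=\infty$ are broken by a fair coin. Both topologies are bipartite, and the two sides are the *update groups*. As in [1], one *iteration* updates every P-bit of one group independently, and the groups alternate. The initial state is uniformly random.

### 1.3 Methods

#### 1.3.1 Optimization algorithm

A *protocol* chooses the common inverse temperature $\beta_t$ of iteration $t$. The choice may depend on the instance, on all earlier states and on outside randomness. A *linear schedule* is a protocol in which $\beta_t$ rises by equal, predetermined steps.

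#### 1.3.2 Scaling analysis

Let $i^*$ be the least $T$ such that, on every instance of the class, some protocol visits a state of accuracy $b$ within $T$ iterations with probability at least $0.9$. The positive constants $c,C$ depend only on $d$ and may change from line to line.

**Theorem 1 (cubic lattices).** *Let $d\ge3$ and $L,b\ge C$. Then*

$$e^{c\min\{N,b^d\}}\le i^*\le e^{C\min\{N,b^d\}} .$$

*A linear schedule that does not depend on $J$ or $h$ attains the upper bound. On some instance, every protocol of $T\ge1$ iterations succeeds with probability at most $Te^{-c\min\{N,b^d\}}$.*

**Theorem 2 (random cubic lattices).** *Let the fields be fixed and the couplings independent, with densities at most $\rho$. For $b\ge1$, a linear schedule of $\exp(C_\rho\min\{N,b^{d-1/2}\})$ iterations reaches accuracy $b$ with probability at least $0.9$ over the couplings and the dynamics.*

**Theorem 3 (bicliques).** *Let $n,b\ge C$. Then*

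$$e^{c\min\{n,b^2\}}\le i^*\le e^{C\min\{n,b^2\}} .$$

*Repeating $\beta=0,\infty,\infty,\infty$ attains the upper bound. On some instance, every protocol of $T\ge1$ iterations succeeds with probability at most $Te^{-c\min\{n,b^2\}}$.*

## 2 Cubic Ising spin glass model

### 2.1 Iteration scaling for arbitrary and random cubic lattices

For a set $A$ of sites, let $\mathcal H_A\ge0$ be the sum of the terms of $H$ inside $A$, minus its minimum. Write $\mathcal H=H-E_0$ for the whole torus $\Lambda$. Let $S$ denote entropy, and let $s_A$ be the entropy of the Gibbs law of $\mathcal H_A$ at inverse temperature $\beta/2$. The Gibbs variational principle gives, for every law $\mu$ on the spins of $A$,

$$S(\mu)\le\tfrac\beta2\,\mu(\mathcal H_A)+\ln\sum_\sigma e^{-\beta\mathcal H_A(\sigma)/2}\le\tfrac\beta2\,\mu(\mathcal H_A)+s_A. \tag{1}$$

Fix an integer $\ell\ge3$. Partition $\Lambda$ into boxes $R$ with sides between $\ell$ and $2\ell$, and let $Q$ be $R$ without its outer layer. If $L<\ell$, use the single block $Q=R=\Lambda$.

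**Proposition 4.** *Let $\beta\ge1$. Suppose the last $T\ge2$ iterations of a run use predetermined values $\beta\le\beta_1\le\dots\le\beta_T\le\beta+1/\beta$. Then the final state satisfies*

$$\mathbb E\mathcal H\le C\Big(\frac N\ell+\frac N{\beta^2}+\frac{s_\Lambda+\sum_Qs_Q}{\beta}+\frac{Ne^{C\beta\ell^{d-1}}}{\sqrt T}\Big).$$

*Proof.* **Some iteration dissipates little.** Let $\mu_t$ be the law after iteration $t$ of this window. Put $\Psi_t=\beta_t\mu_t(\mathcal H)-S(\mu_t)$, and let $\delta_t=D(\mu_{t-1}\Vert\mu_t)$ be the relative entropy. An iteration replaces the conditional law of one group by its Gibbs conditional law, so

$$\Psi_t=\Psi_{t-1}+(\beta_t-\beta_{t-1})\mu_{t-1}(\mathcal H)-\delta_t. \tag{2}$$

Since $0\le\mathcal H\le CN$, summing gives $\sum_{t\ge2}\delta_t\le C\beta N$. Fix $t\ge2$ with $\delta_t/N+\beta_t-\beta_{t-1}\le C\beta/T$.

**The boxes are then nearly stationary.** Let $\nu_R,\nu_R'$ be the marginals of $\mu_{t-1},\mu_t$ on $R$. For $i\in Q$, let $P_i$ update site $i$ at $\beta_t$.

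* If $i$ was updated at time $t-1$, then $\nu_R$ is invariant under its update at $\beta_{t-1}$. Hence $\|\nu_R-\nu_RP_i\|_1\le C\beta/T$.
* Otherwise $\nu'_RP_i=\nu'_R$, so $\|\nu_R-\nu_RP_i\|_1\le2\|\nu_R-\nu_R'\|_1$.

The laws $\mu_{t-1}$ and $\mu_t$ agree on the group that is not updated. Given that group, $\mu_t$ is a product law. Superadditivity of relative entropy with respect to product laws therefore gives $\sum_RD(\nu_R\Vert\nu_R')\le\delta_t$. By the Pinsker and Cauchy–Schwarz inequalities,

$$\sum_R\sum_{i\in Q}\|\nu_R-\nu_RP_i\|_1\le C\ell^d\beta NT^{-1/2}. \tag{3}$$

**Near-stationarity implies local equilibrium.** We use the canonical-path argument of [16]. Fix the spins of $R\setminus Q$. Let $\nu$ be the conditional law on $Q$, let $\pi$ be the conditional Gibbs law at $\beta_t$, and put $f=\nu/\pi$. Then

$$\|\nu-\pi\|_1\le\sum_{\sigma,\tau}\pi(\sigma)\pi(\tau)|f(\sigma)-f(\tau)|.$$

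Change $\sigma$ into $\tau$ site by site in lexicographic order. Just before site $i$, let $\omega$ be the current state and $\bar\omega$ the complementary mixture of $\sigma$ and $\tau$. The map $(\sigma,\tau)\mapsto(\omega,\bar\omega)$ is a bijection. At most $C\ell^{d-1}$ edges join changed to unchanged sites, so $\pi(\sigma)\pi(\tau)\le e^{C\beta\ell^{d-1}}\pi(\omega)\pi(\bar\omega)$.

Writing $\omega^i$ for $\omega$ with site $i$ flipped, reversibility gives

$$\|\nu-\nu P_i\|_1=\sum_\omega\pi(\omega)P_i(\omega,\omega^i)|f(\omega)-f(\omega^i)|,\qquad P_i(\omega,\omega^i)\ge e^{-C\beta}.$$

Summing along the paths yields

$$\|\nu-\pi\|_1\le e^{C\beta\ell^{d-1}}\sum_{i\in Q}\|\nu-\nu P_i\|_1. \tag{4}$$

**Local equilibrium implies low energy.** Let $B$ be the interaction of $Q$ with $R\setminus Q$. The law $\pi$ minimizes $\beta_t\pi(\mathcal H_Q+B)-S(\pi)$. Compare it with a point mass at a zero of $\mathcal H_Q$ and apply (1). This gives $\pi(\mathcal H_Q)\le4\max|B|+2s_Q/\beta$.

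We also have $\sum_Q\max|B|\le CN/\ell$, $\ \mathcal H_Q\le C\ell^d$ and $\mathcal H\le\sum_Q\mathcal H_Q+CN/\ell$. Average (4) over the fixed spins and use (3). It follows that $\mu_{t-1}(\mathcal H)$ obeys the claimed bound. Finally, (1) and (2) give

$$\tfrac\beta2\mu_T(\mathcal H)-s_\Lambda\le\Psi_T\le2\beta\mu_{t-1}(\mathcal H)+CN/\beta.\qquad\square$$

*Proof of the upper bound in Theorem 1.* Use $s_A\le|A|\ln2$, and take $\beta=\ell=\lceil Cb\rceil$ and $T=\lceil e^{C'b^d}\rceil$ with $C'$ large. Proposition 4 gives $\mathbb E\mathcal H\le N/(10b)$, and Markov's inequality gives success probability at least $0.9$. Any linear schedule from a value in $[0,1]$ to $\beta+1/\beta$, with at least $2\beta^2T$ iterations, meets the hypothesis.

If $N<b^d$, use a linear schedule within $[0,1]$ instead. Each pair of iterations then produces a ground state with probability at least $e^{-CN}$. $\square$

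*Proof of Theorem 2.* A configuration on a connected set $A$ is determined by one spin and the products $\sigma_i\sigma_j$ along a spanning tree. At inverse temperature $\beta/2$, the log-odds of $\sigma_i\sigma_j=1$ equal $\beta J_{ij}+g$, where $g$ does not depend on $J_{ij}$. The entropy of a bit is an integrable function of its log-odds. Averaging over $J_{ij}$ thus bounds the entropy of each product by $C\rho/\beta$, so

$$\mathbb Es_A\le\ln2+C\rho|A|/\beta .$$

For $N\ge b^{d-1/2}$, apply Proposition 4 with $\beta=C_\rho\sqrt b$, $\ell=\lceil Cb\rceil$ and $T=\lceil e^{C'_\rho b^{d-1/2}}\rceil$. Again $\mathbb E\mathcal H\le N/(10b)$. For smaller $N$, use the bound $e^{CN}$ above. $\square$

### 2.2 High-quality solutions

We now prove the lower bound in Theorem 1. Call a spin *down* if it equals $-1$. The hard instance has an all-up ground state and consists of about $\ell^{d-1}$ wires of length about $\ell$.

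Entropy favors down spins in each wire at every temperature, so clearing one wire has probability $e^{-c\ell}$. The wires are joined so that the others refill a cleared wire unless a fixed fraction are cleared together. The total cost is therefore $e^{-c\ell^d}$.

#### 2.2.1 The instance

Let $\ell$ be a large multiple of 3, and put $M=(\ell/3)^{d-1}$ and $\gamma=(192e)^{-2}$.

**Lemma 5.** *There is a 5-regular bipartite multigraph with $M$ vertices on each side and the following property. For every nonempty set of at most $\gamma M$ edges, some vertex meets exactly one or two of them.*

*Proof.* Match the $5M$ left half-edges to the right ones at random. The probability that some $s$ vertices span at least $3s/2$ edges is at most

$$\binom{2M}{s}2^{5s}(s/M)^{3s/2}\le\big(64e\sqrt{s/M}\big)^s .$$

The sum over $1\le s\le\gamma M$ is at most $1/2$. An edge set violating the lemma would give such a vertex set. $\square$

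We call the vertices of this graph *hubs*. The next lemma is a variant of the Kolmogorov–Barzdin embedding [17].

**Lemma 6.** *The graph can be drawn in a box of side $C\ell$ in $\mathbb Z^d$, with its edges as internally disjoint paths, called wires. Each wire has between $\ell$ and $C\ell$ interior sites. Each such site has its own pendant neighbor, which is neither a hub nor a wire site.*

*Proof.* Regard $e_d$ as vertical. Place a port at horizontal position $3u$ for each $u\in\{1,\dots,\ell\}^{d-1}$. By repeated use of König's edge-coloring theorem, any permutation of the ports is a product of $2d-3$ permutations, each acting along a single direction.

To realize one acting along $e_i$, choose another horizontal direction $e_j$. Route $u$ to $u'$ as follows:

1. Rise to height $u_i$ and step by $e_j$.
2. Run along $e_i$ to coordinate $3u_i'$, and step by $e_j$ again.
3. Rise to height $\ell+1$, step twice by $-e_j$, and rise once more.

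These paths are disjoint. Stack the $2d-3$ stages.

Put a left hub one step below each port $u$ whose coordinates are all $2$ modulo $3$. Join it by five arms to the ports $u$, $u\pm e_1$ and $u\pm e_2$. Mirror this for the right hubs at the top. Choose a permutation realizing the graph, and discard unused paths.

Now dilate the drawing by 3. A site inside a dilated edge parallel to $e_i$ takes its pendant in direction $e_{i+1}$, with indices modulo $d$. A dilated lattice point on a wire takes any unused neighbor. The coordinates of a pendant modulo 3 identify its owner, so the pendants are distinct. They also avoid the wires. $\square$

Set $J=1$ along the wires, including the bonds to hubs, and between each wire site and its pendant. Set $h=-1$ on wire sites, $h=1$ on pendants and $h=1/2$ on hubs. All other couplings and fields vanish. The energy above the all-up state is then

$$2\,\#\{\text{broken wire bonds}\}+4\,\#\{\text{up wire sites with a down pendant}\}+\#\{\text{down hubs}\}. \tag{5}$$

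Put $\eta=2/(1+e^{4\beta})\in[0,1]$. The update rule has three consequences.

* A wire site with $z$ down neighbors, counting its pendant, becomes down with probability at least $(1-\eta)\min\{z,2\}/2+\eta/2$.
* The pendant of a down site becomes down with probability $1/2$.
* A hub with at least three down neighbors becomes down with probability at least $1/2$.

#### 2.2.2 Drift in one wire

Call a site *live* if it belongs to the group updated last. At time 0, the live group is the one not updated first. Number the sites of a wire $1,\dots,m$.

For live $k$, let $x_k$ indicate that site $k$ is down, and set $x_0=x_{m+1}=0$. For non-live $k\in\{1,\dots,m\}$, let $y_k$ indicate that its pendant is down, and put $n_k=x_{k-1}+x_{k+1}$. Call such a $k$ a *wall* if $n_k=1$. With weights $w_k=\min\{k,m+1-k,64\}$, define

$$X=\sum_{k\text{ live}}w_kx_k,\qquad \Omega=\sum_{k\text{ wall}}w_k,\qquad Y=\sum_{k\text{ wall}}w_ky_k,\qquad \Phi=X+\frac Y4 .$$

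The wire is *empty* if $X=0$. The weights are concave, so $Y\le\Omega\le2X$. In particular, $\Phi=0$ on empty wires and $\Phi\ge1$ otherwise. Primes denote values one iteration later, and expectations are conditional on the past and on the chosen $\beta$.

**Lemma 7.** *Let $\kappa=2^{-23}$. For every $\beta$, a nonempty wire satisfies*

$$\mathbb Ee^{-\kappa\Phi'}\le e^{-\kappa/128}e^{-\kappa\Phi}+e^{-\kappa\ell}.$$

*Proof.* By concavity of $w$, the function $\Phi$ is increasing in every $x_k$ and $y_k$. We may therefore replace the update by the stochastically smaller one with independent bits and

$$\mathbb P(x_k'=1)=(1-\eta)\frac{n_k+y_k\mathbf 1_{\{n_k=1\}}}2+\frac\eta2,\qquad \mathbb P(y_j'=1)=\frac{x_j}2 .$$

We have $(w_{j-1}+w_{j+1})/2=w_j$, except for a deficit of $1/2$ at $j=64$ and at $j=m-63$. Let $\chi$ indicate that at least one of these two sites is live and down. The non-live sites have total weight at least $26m$, so

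$$\mathbb EX'\ge(1-\eta)(X+Y/2-\chi)+13\eta m. \tag{6}$$

At a wall with $y_k=0$, the bit $x_k'$ is a fair coin. Its down neighbor $j$ therefore becomes a wall with $y_j'=1$ with probability $1/4$. Since $w_{j-1}+w_{j+1}\le2w_j$,

$$\mathbb EY'\ge(\Omega-Y)/8. \tag{7}$$

Write $\Phi'=\sum_i\xi_i$, where $\xi_i\in[0,64]$ is the term belonging to site $i$. The terms in each residue class modulo 3 are independent. Hölder's inequality and the bound $e^u\le1+u+u^2$ for $|u|\le1$ give

$$\mathbb Ee^{-\kappa\Phi'}\le\exp\Big(-\kappa\,\mathbb E\Phi'+3\kappa^2\sum_i\operatorname{Var}\xi_i\Big). \tag{8}$$

Suppose $\Phi>3m$. Then $X>2m$, so $\mathbb E\Phi'\ge2m-1$ by (6). The variances sum to at most $64^2m$, so (8) is at most $e^{-\kappa m}\le e^{-\kappa\ell}$.

Suppose instead that $\Phi\le3m$. Then some live site of weight 64 is up. Hence $\Omega\ge1$, and $\chi=1$ forces a wall of weight 64, so $\chi\le\Omega/64$. Equations (6) and (7) give

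$$\mathbb E\Phi'-\Phi\ge\frac Y4+\frac{\Omega-Y}{32}-\chi+\eta\Big(13m-X-\frac Y2\Big)\ge\frac\Omega{64}+7\eta m .$$

Away from walls, $x_k'$ differs from $n_k/2$ with probability $\eta/2$. A pendant term at $j\notin\{1,m\}$ vanishes unless one of $j\pm1$ is a wall or deviates in this way. Thus

$$\sum_i\operatorname{Var}\xi_i\le64^2(3\Omega+2+\eta m)\le5\cdot64^2(\Omega+\eta m).$$

Since $15\cdot64^2\kappa\le1/128$, the bound (8) is at most $e^{-\kappa\Phi-\kappa/128}$. $\square$

#### 2.2.3 Refilling empty wires

Call a wire $e$ *low* if $\Phi_e\le\ell/2$. For an empty wire, let $r_e(t)$ be the conditional probability that it is nonempty at time $t+1$. Note that $r_e(t)\ge\eta_{t+1}/2$.

Define the *activity* $\alpha_t$ to be 1 if some low wire is nonempty. Otherwise let $\alpha_t$ be the largest $r_e(t)$ among empty wires, or 0 if there are none. Put

$$f_e=1+e^{\kappa(\ell/2-\Phi_e)},\qquad W_t=\prod_ef_e .$$

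An empty wire satisfies $\mathbb Ee^{-\kappa\Phi'}\le1-(1-e^{-\kappa})r_e$. Together with Lemma 7, this gives $\mathbb Ef_e'\le f_e+e^{-\kappa\ell/2}$ for every wire. A wire attaining $\alpha_t$ has $f_e\ge2$, so it obeys the stronger bound $\mathbb Ef_e'\le(1-c_1\alpha_t)f_e+e^{-\kappa\ell/2}$ for an absolute constant $c_1>0$.

Distinct wires are updated independently. Hence, under every protocol,

$$W_t\exp\Big(c_1\sum_{s<t}\alpha_s-5Me^{-\kappa\ell/2}\,t\Big)\quad\text{is a supermartingale.} \tag{9}$$

**Lemma 8.** *Suppose that at time $t$ some wire is low and at most $\gamma M$ wires are empty. Then the expected total activity over the next $U=C\ell^2$ steps is at least $p=c\ell^{-9}$.*

*Proof.* Shift time so that $t=0$. If a low wire is nonempty, then $\alpha_0=1$. Otherwise some wire is empty, and Lemma 5 gives a hub $v$ meeting an empty wire $e_0$ and three nonempty wires. Number these wires starting from $v$.

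We use the random-walk duality of the voter model [18]. Let $p_s(k)$ be the probability that simple random walk started at 1 is at $k$ after $s$ steps, without having hit $0$ or $m+1$. Choose $u=O(\ell^2)$ exceeding $(m+1)^2$ for all wires, such that the neighbors of $v$ are live at time $u$. Put $\theta=\pi/(m+1)$. For $k\equiv u+1\pmod 2$,

$$p_u(k)=\frac4{m+1}\sum_{1\le j<(m+1)/2}\cos^u(j\theta)\sin(j\theta)\sin(jk\theta)\ge c\ell^{-3}.$$

To see the inequality, divide each term by $\sin\theta\sin k\theta$. The first is then at least $e^{-u\theta^2}$, and the $j$th has modulus at most $j^2e^{-j^2u\theta^2/2}$. Also $\pi^2\le u\theta^2\le C$.

Let $g(s)\in[0,1]$ be the product of $\sum_kp_{u-s}(k)x_k(s)$ over the three nonempty wires. Then $g(0)\ge c\ell^{-9}$. Since $\mathbb P(x_k'=1)\ge(1-\eta)n_k/2$, each step satisfies

$$\mathbb Eg(s+1)\ge(1-\eta_{s+1})^3g(s)\ge g(s)-3\eta_{s+1}.$$

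Let $\tau$ be the first time at which $e_0$ is nonempty, and put

$$P=\mathbb P(\tau\le u+2)=\mathbb E\sum_{s<\min\{\tau,u+2\}}r_{e_0}(s).$$

Optional stopping and $\eta_{s+1}\le2r_{e_0}(s)$ give $\mathbb Eg(\min\{u,\tau\})\ge g(0)-6P$.

The variable $g(u)$ indicates that the three chosen neighbors of $v$ are down. In that event, with probability at least $1/4$, the next two iterations turn down $v$ and then the first site of $e_0$. Hence $\mathbb Eg(\min\{u,\tau\})\le P+4P$. It follows that $P\ge g(0)/11$. The expected activity is at least $P$. $\square$

#### 2.2.4 Proof of the lower bound in Theorem 1

Let $\tau^*$ be the first time at which more than $\gamma M$ wires are empty. A *reset* is a time at which no wire is low. Put $V=\ell^{d+12}$ and $D=UV$. Over $D+1$ steps, the last term in the exponent of (9) contributes a factor of at most 2.

**Resets recur.** Call an interval of length $D$ *stalled* if it ends before $\tau^*$ and contains no reset. Split a given interval into $V$ pieces of length $U$, with activities $A_1,\dots,A_V\in[0,U]$.

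Whenever Lemma 8 applies at the start of piece $j$, the conditional mean of $e^{-A_j/U}$ is at most $e^{-p/(2U)}$. Therefore

$$\mathbb P\Big(\text{stalled},\ \sum_jA_j\le Vp/4\Big)\le e^{-Vp/(4U)} .$$

Since $1\le W_t\le e^{C\ell^d}$, statement (9) gives

$$\mathbb P\Big(\sum_jA_j>Vp/4\Big)\le2e^{C\ell^d-c_1Vp/4}.$$

As $Vp/U\ge c\ell^{d+1}$, the interval is stalled with probability at most $e^{-\ell^d}$.

**Escape soon after a reset is unlikely.** At a reset, $W_t\le2^{5M}$. Also $\mathbb EW_0\le2^{5M}$, because uniformly random spins give $\mathbb Ee^{-\kappa\Phi}\le e^{-\kappa m}$ independently on each wire. At time $\tau^*$ we have $W\ge e^{\kappa\gamma M\ell/2}$.

Apply the maximal inequality to (9). The probability that $\tau^*$ occurs within $D+1$ steps of a given reset, or of time 0, is at most $2^{5M+1}e^{-\kappa\gamma M\ell/2}\le e^{-c\ell^d}$.

If $\tau^*\le T$, it occurs either in this way or just after a stalled interval. A union bound gives

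$$\mathbb P(\tau^*\le T)\le Te^{-c\ell^d}. \tag{10}$$

**Energy.** Before $\tau^*$, at least $4M$ wires contain a down site. Each of them has a broken bond or two down hubs, and each hub is shared by five wires. By (5), the excess energy is at least $M$.

Fill the torus with at least $cN/\ell^d$ disjoint copies of the construction. Apply (10) to each copy and use Markov's inequality. Outside an event of probability $2Te^{-c\ell^d}$, at least half of the copies have $\tau^*>T$. Then $H-E_0\ge c_2N/\ell$ at all times up to $T$, for a constant $c_2>0$.

Choose $\ell$ of order $\min\{b,L\}$, small enough that a copy fits and $\ell<c_2b$. This proves the theorem. $\square$

## 3 Biclique topologies

### 3.1 Iteration scaling with system size

*Proof of the upper bound in Theorem 3.* Each cycle draws $y$ uniformly, sets $x=\operatorname{sgn}(Jy)$ and then optimizes $y$. The argument is a change-of-measure form of the sampling idea in [5, 6]. Correlation with a random sign vector is used similarly in [19].

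Let $y^*$ be the second layer of a ground state, so that $-E_0=\|Jy^*\|_1$. The draw equals $y^*$ with probability $2^{-n}$, which settles the case $n\le64b^2$.

Otherwise put $\theta=8b/\sqrt n<1$. Let $\nu$ be the product law with $\mathbb E_\nu y=\theta y^*$. For any $y$, the state after the third step satisfies

$$H-E_0\le\|Jy^*\|_1-x^{\mathsf T}Jy^*\le2\|J(y/\theta-y^*)\|_1 .$$

Under $\nu$, the mean of the right side is at most

$$\frac2\theta\sum_i\Big(\sum_jJ_{ij}^2\Big)^{1/2}\le\frac{2n^{3/2}}\theta=\frac{n^2}{4b}.$$

So the right side is at most $n^2/b$ with $\nu$-probability at least $3/4$. The density of $\nu$ relative to the uniform law has second moment $(1+\theta^2)^n\le e^{64b^2}$. By Cauchy–Schwarz, a uniform draw succeeds with probability at least $(9/16)e^{-64b^2}$. Independent cycles complete the proof. $\square$

### 3.2 High-quality solutions

The hard biclique contains an isotropic $k$-dimensional decoy. The decoy is amplified more strongly than the planted solution at every temperature, although its energy is worse.

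*Proof of the lower bound in Theorem 3.* **The instance.** Let $Z$ be a standard Gaussian, and let $\epsilon_0$ be a small absolute constant. Write $\langle\cdot\rangle$ for an average over the sites of a layer. For $k\ge C$ and $n\ge Ck$, there are $n/2$ vectors $g_i\in\mathbb R^k$ with $|g_i|^2=k$ such that, for all unit vectors $v$ and all $t\ge0$,

$$\langle(g_i\cdot v)^2\rangle\le2,\qquad\big|\langle\mathbf 1_{\{|g_i\cdot v|\le t\}}\rangle-\mathbb P(|Z|\le t)\big|\le\epsilon_0. \tag{11}$$

Independent uniform points on the sphere have these properties with positive probability, by three standard facts [20]:

* The matrix with these rows has norm at most $\sqrt{n/2}+C\sqrt k$ with high probability.
* Empirical frequencies of slabs have expected uniform error $O(\sqrt{k/n})$, by the Vapnik–Chervonenkis bound.
* A coordinate of the sphere converges in law to $Z$ as $k\to\infty$.

In each layer, assign each vector to two sites, with signs $u_i=+1$ and $u_i=-1$. Set

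$$J_{ij}=\frac{g_i\cdot g_j+0.9\,u_iu_j}{3\sqrt k}.$$

By (11), $\|J\|_F\le(2n\sqrt k+n)/(3\sqrt k)\le n$. With $a(y)=\langle g_iy_i\rangle$ and $q(y)=\langle u_iy_i\rangle$,

$$-H=\frac{n^2}{3\sqrt k}\big(a(x)\cdot a(y)+0.9\,q(x)q(y)\big). \tag{12}$$

The bracket equals $0.9$ at $x=y=u$. For any cutoff $B$, (11) gives

$$|a|\le\max_v\langle|g_i\cdot v|\rangle\le\sqrt{2/\pi}+B\epsilon_0+2/B .$$

This is at most $0.81$ for $B$ large and $\epsilon_0$ small. Say that a layer is *in the cone* if $|q|\le|a|/10$. If both layers are in the cone, the bracket in (12) is at most $0.663$, so

$$H-E_0>\frac{n^2}{15\sqrt k}. \tag{13}$$

We show that if one layer is in the cone, then at any $\beta$ the other lands in the cone except with probability $e^{-ck}$.

**Means.** Put $v=a/|a|$, $z_i=g_i\cdot v$ and $r=0.9q/|a|$. By symmetry we may assume $0\le r\le0.09$. An updated spin has mean $\varphi(z_i+u_ir)$, where $\varphi(z)=\tanh(\lambda z)$ and $\lambda=\beta n|a|/(3\sqrt k)$. If $a=0$, take $\lambda=r=0$ and any $v$. The case $\lambda=\infty$ follows by taking limits.

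The pairing of sites gives $\mathbb E\,v\cdot a'=\langle F_1(z_i)\rangle$ and $\mathbb Eq'=\langle F_2(z_i)\rangle$, where

$$F_1(z)=z\,\frac{\varphi(z+r)+\varphi(z-r)}2,\qquad F_2(z)=\frac{\varphi(z+r)-\varphi(z-r)}2 .$$

Let $A=\mathbb E\varphi'(Z)$, so that $A\ge c\min\{\lambda,1\}$. The function $\varphi'$ is even and decreasing on $[0,\infty)$. Using this and Gaussian integration by parts,

$$\mathbb EF_1(Z)=\mathbb E\varphi'(Z+r)\ge e^{-r^2/2}A,\qquad \mathbb EF_2(Z)=\int_0^r\mathbb E\varphi'(Z+s)\,ds\le rA .$$

Both $F_1$ and $F_2$ are even and nonnegative. The first increases in $|z|$ and is at most $(1+z^2)\min\{\lambda,1\}$. The second decreases in $|z|$ and is at most $\min\{\lambda,1\}$. Truncate $F_1$ at a large fixed value of $|z|$ and apply (11). For $\epsilon_0$ small enough, uniformly in $\lambda$, $r$ and $v$,

$$\mathbb E\,v\cdot a'\ge0.99A,\qquad0\le\mathbb Eq'\le0.091A .$$

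**Fluctuations.** Put $\zeta=10^{-3}\sqrt{k/n}$. By Hoeffding's inequality, $v\cdot a'$ and $q'$ are both within $\zeta$ of their means, except with probability $e^{-ck}$.

If $A\ge200\zeta$, then $|q'|\le0.096A$ and $|a'|\ge0.985A$. The new layer is in the cone.

If $A<200\zeta$, then $|q'|\le20\zeta$. Since $k/n$ is small, so is $\lambda$, and the new spins have average variance at least $1/2$. Thus $\mathbb E|a'|^2\ge k/(2n)$.

The norm $|a'|$ is a convex function of the new spins, with Lipschitz constant at most $\sqrt{2/n}$. Talagrand's inequality [20] states that such a function of independent bounded variables has sub-Gaussian deviations on the scale of its Lipschitz constant. Hence $|a'|\ge0.2\sqrt{k/n}=200\zeta$, except with probability $e^{-ck}$. The new layer is again in the cone.

**Conclusion.** Each initial layer has the law of an update at $\beta=0$. Both layers therefore stay in the cone for $T$ iterations, except with probability $(T+2)e^{-ck}$. Take $k=\lfloor c\min\{n,b^2\}\rfloor$ with $c$ small. Then (13) excludes accuracy $b$. $\square$

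## 4 Discussion

### 4.1 Hardware implementation

The upper bounds use one P-bit per site and a single global temperature, so they apply directly to the machine of [1].

The lower bounds also cover parallel tempering. An exchange can be viewed as a swap of temperatures, so each replica follows a protocol in our sense. By a union bound, the number of replicas times the number of iterations must obey the same lower bounds.

Cluster moves, resampling of populations and site-dependent temperatures are not covered. Some such extension is needed for a PC to match the worst-case cost $\exp O(b^{d-1})$ of block dynamic programming.

### 4.2 General QUBO solver

Having two update groups does not ensure constant scaling. Take $k$ proportional to $n$ in Section 3.2. Then $|E_0|$ has order $n^{3/2}$, as it does for a random biclique. Yet every protocol needs $e^{cn}$ iterations to reach 74% of the ground-state energy.

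Likewise, for $b\ge L$ the lattice instance of Section 2.2 needs $e^{cN}$ iterations. This is despite its being a ferromagnet in a field, which a minimum cut solves in polynomial time.

## 5 Conclusion

### 5.1 High-quality solutions

On a sufficiently large three-dimensional lattice, the accuracy that can be guaranteed after $i$ iterations has order exactly $(\ln i)^{1/3}$, and linear cooling achieves it. For continuous random couplings, including uniform ones, linear cooling guarantees at least order $(\ln i)^{2/5}$. We do not claim that the latter exponent is sharp. Our constants are large and give no practical running-time estimates.

### 5.2 Scaling

Up to constant factors, the logarithm of the worst-case iteration count grows linearly with size and then saturates. Saturation occurs at $N$ of order $b^d$ on cubic lattices and at $n$ of order $b^2$ on bicliques.

Two questions remain open. First, the lattice lower bound uses local fields, and we have not proved it for zero-field instances. Second, random zero-mean bicliques have $|E_0|$ of order $n^{3/2}$, so a fixed relative quality corresponds to $b$ of order $\sqrt n$. Theorem 3 does not establish the constant scaling reported in [1] for that ensemble. Section 4.2 shows that any proof of it must use more about the couplings than their mean square and the scale of $E_0$.

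## References

1. F. Hasselgren, M. Al-Hasso, A. Searle, J. Tindall and M. von der Leyen. Probabilistic computing optimization of complex spin-glass topologies. arXiv:2510.23419 (2025).
2. H. Zhang and A. Kamenev. Computational complexity of three-dimensional Ising spin glass: lessons from D-Wave annealer. arXiv:2501.01107 (2025).
3. N. Bansal, S. Bravyi and B. M. Terhal. Classical approximation schemes for the ground-state energy of quantum and classical Ising spin Hamiltonians on planar graphs. *Quantum Inf. Comput.* 9, 701 (2009).
4. A. A. Gangat. Linear-time classical approximate optimization of cubic-lattice classical spin glasses. arXiv:2501.17267 (2025).
5. A. Frieze and R. Kannan. Quick approximation to matrices and applications. *Combinatorica* 19, 175 (1999).
6. C. Mathieu and W. Schudy. Yet another algorithm for dense max cut: go greedy. *Proc. SODA* (2008).
7. B. Hajek. Cooling schedules for optimal annealing. *Math. Oper. Res.* 13, 311 (1988).
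8. D. A. Huse and D. S. Fisher. Residual energies after slow cooling of disordered systems. *Phys. Rev. Lett.* 57, 2203 (1986).
9. R. Holley. Free energy in a Markovian model of a lattice spin system. *Commun. Math. Phys.* 23, 87 (1971).
10. K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. arXiv:2405.20849 (2024).
11. G. H. Sasaki and B. Hajek. The time complexity of maximum matching by simulated annealing. *J. ACM* 35, 387 (1988).
12. Z. Chen, D. Mikulincer, D. Reichman and A. S. Wein. Time lower bounds for the Metropolis process and simulated annealing. arXiv:2312.13554 (2023).
13. A. Montanari. Optimization of the Sherrington–Kirkpatrick Hamiltonian. *Proc. FOCS* (2019).
14. P. Lopatto. Full replica symmetry breaking in the Sherrington–Kirkpatrick model. arXiv:2607.11756 (2026).
15. H. Du, B. Huang, S. Mohanty and A. Rajaraman. Sampling from the Sherrington–Kirkpatrick model up to criticality. arXiv:2610.17717 (2026).
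16. N. Berger, C. Kenyon, E. Mossel and Y. Peres. Glauber dynamics on trees and hyperbolic graphs. *Probab. Theory Relat. Fields* 131, 311 (2005).
17. A. N. Kolmogorov and Ya. M. Barzdin. On the realization of networks in three-dimensional space. *Problemy Kibernetiki* 19, 261 (1967).
18. T. M. Liggett. *Interacting Particle Systems*. Springer (1985).
19. S. Khot and A. Naor. Linear equations modulo 2 and the $L_1$ diameter of convex bodies. *SIAM J. Comput.* 38, 1448 (2008).
20. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press (2018).
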